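\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
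\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\Fr}{F^{\mathrm{reg}}}

\begin{document}

\title[Blow-up in kinetic flocking models]{Finite time blow-up of smooth solutions to\\ kinetic flocking models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth solutions of the kinetic Cucker--Smale equation with strong local alignment can break down in finite time in every dimension $d\geq2$. The singularity involves no vacuum, no concentration and no large velocities. The density and the mean velocity stay bounded in $C^\alpha$ for every $\alpha<1$, while the gradient of the mean velocity becomes unbounded. On the two-dimensional torus, the $C^\infty$ data that blow up within any prescribed time are $C^\alpha$-dense among smooth, compactly supported data without vacuum. The proof is an infinite cascade in which each group of particles is compressed into a thin sheet and focused on a moving point, where it creates the force that compresses the next group.
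\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Large groups of animals that adjust their velocities to those of their neighbors are commonly described by kinetic equations. This paper concerns the regularity of solutions to the flocking equation with strong local alignment,
\begin{equation}\label{eq:main}
f_t+v\cdot\na_xf-\Div_v(f\na_x\Phi)+\Div_v(fL[f])+\beta\Div_v(f(u-v))=0 .
\end{equation}
Here $f(t,x,v)\geq0$, $\beta>0$ is a constant, $\Phi$ is a smooth potential, $L$ is a non-local alignment operator, and
$$
\rho=\int_{\R^d}f\,dv,\qquad u=\frac1\rho\int_{\R^d}vf\,dv
$$
are the density and the mean velocity.

For the Cucker--Smale model \cite{CS}, in which $\beta=0$, Ha and Tadmor \cite{HT} proved that classical solutions are global. The local term was introduced by Karper, Mellet and Trivisa \cite{KMT}, who constructed global weak solutions, with or without noise. The hydrodynamic limits in \cite{KMT3,KV,FK} all start from such weak solutions. With noise, Choi \cite{Choi} obtained global classical solutions near equilibrium. To our knowledge, it has remained open whether solutions of \eqref{eq:main} with smooth data stay smooth.

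Singularities are known for some neighboring models. There are mono-kinetic examples for the local force $\rho(u-v)$ \cite{CHLW}, an example of infinite mass for a granular equation \cite{CSWX}, and collapse for attractive Vlasov--Riesz systems \cite{CJ}. These rest on concentration. In \eqref{eq:main}, however, $f$ and its velocity support stay bounded on bounded time intervals. For the Vlasov--Poisson system such bounds imply regularity \cite{Pf}, so one might expect vacuum to be the only obstruction. We show that smoothness fails even without vacuum.

Below we specify the models, state the results, and outline the construction.

\subsection{The kinetic flocking models}
We work on $\T^d=\R^d/\mathbb Z^d$, where the density can be bounded below. The operator $L$ is
$$
L[f]=\int_{\T^d}\int_{\R^d}K_f(x,y)f(y,w)(w-v)\,dw\,dy,
$$
with either of the following kernels.

\smallskip
{\bf Cucker--Smale:} $K_f=K_0(x,y)$ is any smooth function, possibly zero.

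\smallskip
{\bf Motsch--Tadmor} \cite{MT}{\bf:} $K_f=\phi(x-y)/(\phi\star\rho)(x)$, where $\phi\geq0$ is smooth and not identically zero.

\smallskip
The local term in \eqref{eq:main} is the limit of the second operator as $\phi$ tends to a Dirac mass \cite{KMT2}.

\subsection{Main results}
\subsubsection{Blow-up in two dimensions}

\begin{theorem}\label{thm:main}
Let $d=2$, and let $\bar f_0\in C_c^\infty(\T^2\times\R^2)$ be non-negative with positive density. For every $\alpha\in(0,1)$ and $\varepsilon_0>0$ there are a non-negative $f_0\in C_c^\infty(\T^2\times\R^2)$ and a time $T\in(0,\varepsilon_0)$ such that
$$
\|f_0-\bar f_0\|_{C^\alpha}<\varepsilon_0
$$
and the solution $f$ of \eqref{eq:main} with datum $f_0$ is $C^\infty$ on $[0,T)$ and has the following properties.
\begin{enumerate}
\item $f\leq C$, $\rho\geq1/C$ and $|v|\leq C$ on $\supp f$, where $C$ depends only on $\bar f_0$ and the coefficients of the equation.
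\item $\sup_{t<T}\|f(t)\|_{C^{\alpha'}}<\infty$ for every $\alpha'<1$.
\item The mean velocity satisfies
\begin{equation}\label{eq:blow}
\limsup_{t\uparrow T}\ (T-t)^2\sup_{|x|\leq\varepsilon_0}|\na_xu(t,x)|=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The range $\alpha<1$ is optimal. By Lemma \ref{lem:tame} below, a Lipschitz bound on the datum, together with the bounds in (1), gives a lower bound on the life span.
\end{remark}

\subsubsection{Higher dimensions and the whole space}

\begin{corollary}\label{cor:high}
Let $d\geq3$. Assume that $\Phi$ depends only on $(x_1,x_2)$ and, in the Cucker--Smale case, that $K_0$ depends only on $x-y$. Then there is a datum in $C_c^\infty(\T^d\times\R^d)$ whose solution is smooth on some $[0,T)$, satisfies {\rm(1)}, and has $\rho,u$ bounded in every $C^\alpha$ with $\alpha<1$, while $(T-t)^2\|\na_xu(t)\|_\infty$ is unbounded.
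\end{corollary}

The next statement is in the original setting of \cite{KMT}, where $\Phi$ is a confinement potential.

\begin{corollary}\label{cor:whole}
Consider \eqref{eq:main} for $x\in\R^2$, with $L=0$ and any smooth $\Phi$. There are $T>0$ and a non-negative datum in $C_c^\infty(\R^4)$ for which no non-negative, compactly supported Lipschitz solution exists on $[0,T]$.
\end{corollary}

We do not treat $d=1$ or the equation with noise, and we do not decide whether weak solutions are unique after the singular time.

\subsubsection{Outline of the proof}
Suppose that a solution already produces a strongly hyperbolic force in a small moving region. We add a smooth beam of very small amplitude which travels with that region. In $S$ units of rescaled time the beam is compressed into a sheet in phase space, of thickness $\eps<e^{-S}$.

A generic sheet has density of order $\eps$ times its amplitude, and is harmless. We tune the force so that the sheet has contact of high order $M$ with the set of trajectories that hit a given moving point. Near that point the density is then almost as large as the amplitude, and it varies on the scale $\eps$. An amplitude of about $\eps^{1-1/M}$ therefore creates a new hyperbolic force, much stronger than the old one. Its profile can be prescribed, so the step can be repeated.

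The focal point moves with a velocity that no existing particle has. All existing particles cross the focus quickly and are barely affected by it. This keeps the nonlinear problem close to the linear one.

Cascades in which each layer is amplified by the flow of the previous one were developed for incompressible fluids by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. For versions without forcing and with smooth data see \cite{Zheng,Dai}. The closest kinetic construction we know is the recent preprint \cite{VM} on the non-relativistic Vlasov--Maxwell system. It uses a cascade of wave--particle resonances, determines each particle layer from a target field, and recovers smooth data by a backward stability argument. The last two steps have counterparts here, but \eqref{eq:main} has no wave to carry a steep profile, and the moving focus takes its place. Realizing a prescribed field by a particle distribution is an older idea; see \cite{BGK} for an Abel inversion and \cite{Glass} for its use in control theory.

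\section{A priori estimates}

We write \eqref{eq:main} as
\begin{equation}\label{eq:lin}
f_t+v\cdot\na_xf+\Div_v(Ff)=0,
\end{equation}
with $F=F[f]=\beta u+\Fr[f]$ and $\Fr[f]=L[f]-\beta v-\na\Phi$. A solution of \eqref{eq:lin} for a given $F$ is said to be \emph{carried by} $F$. The \emph{trajectories} of $F$ solve $\ddot X=F(t,X,\dot X)$. Unless other variables are named, $\na$ and $C^j$ refer to $(x,v)$. Primes never denote derivatives.

Consider non-negative functions with fixed bounds on $f$, on $1/\rho$ and on the velocity support. The force is affine in $v$, and $\Div_vF=\Div_v\Fr$. For bounded $v$,
\begin{equation}\label{eq:reg}
\|\Fr[f]\|_{C^j}\leq C_j,\qquad \|\Fr[f']-\Fr[f]\|_{C^j}\leq C_j\|f'-f\|_{L^1}.
\end{equation}
The local part satisfies
\begin{equation}\label{eq:du}
u'-u=\frac1{\rho'}\int(v-u)(f'-f)\,dv .
\end{equation}
We often use the interpolation inequality $\|\varphi\|_{C^j}\leq C\|\varphi\|_\infty^{1-j/J}\|\varphi\|_{C^J}^{j/J}$. Its constant is uniform over products of balls of radius at least one.

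\begin{lemma}\label{lem:tame}
Let $f=f^\flat+f^\sharp$ be a smooth solution of \eqref{eq:main} with the above bounds, both parts being non-negative and carried by $F[f]$. Assume that $|\{v:(x,v)\in\supp f^\sharp(t)\}|\leq\eta_0\leq1$ for all $(t,x)$, and put $\mathbf f=(f^\flat,\eta_0f^\sharp)$. Let $\mathbf f'$ be a second such pair. Then, in the integrated sense and in both directions of time,
\begin{align*}
\Big|\frac d{dt}\|\mathbf f\|_{C^j}\Big|&\leq C_j(1+\|\mathbf f\|_{C^1})\|\mathbf f\|_{C^j},\\
\Big|\frac d{dt}\|\mathbf f'-\mathbf f\|_\infty\Big|&\leq C(1+\|\mathbf f\|_{C^1})\|\mathbf f'-\mathbf f\|_\infty .
\end{align*}
\end{lemma}

\begin{proof}
The moments $(\rho,\rho u)$ are bounded in $C^j$ by $C\|\mathbf f\|_{C^j}$. The chain rule and interpolation give $\|F\|_{C^j}\leq C_j(1+\|\mathbf f\|_{C^j})$. When \eqref{eq:lin} is differentiated $j$ times, the commutator is bounded by a constant times $(1+\|F\|_{C^1})\|\mathbf f\|_{C^j}+\|F\|_{C^j}\|\mathbf f\|_{C^1}$. This proves the first estimate. The difference $\mathbf f'-\mathbf f$ solves \eqref{eq:lin} with force $F'$ and source $-\Div_v((F'-F)\mathbf f)$. By \eqref{eq:reg} and \eqref{eq:du}, the source is at most $C\|\mathbf f\|_{C^1}\|\mathbf f'-\mathbf f\|_\infty$.
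\end{proof}

With $f^\sharp=0$, these estimates and Picard iteration give a unique local smooth solution. It continues as long as $\|f\|_{C^1}$, $1/\rho$ and the velocity support remain bounded.

Along a trajectory, let $U(t,\bar t)$ be the differential of the phase space flow from time $\bar t$ to time $t$. We call it the \emph{propagator}.

\begin{lemma}\label{lem:duh}
Let $\varphi$ be carried by $F$, and let $\Div_vF$ be bounded in $C^j$. Along a trajectory, for $t_1\leq t\leq t_1+1$,
\begin{multline*}
|\na^j\varphi(t)|\leq C|U(t_1,t)|^j|\na^j\varphi(t_1)|\\
+C\int_{t_1}^t|U(\bar t,t)|^j\Big(\sum_{l=2}^j|\na^lF||\na^{j+1-l}\varphi|+\sum_{l<j}|\na^l\varphi|\Big)d\bar t .
\end{multline*}
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:lin} $j$ times and evaluate $\na^j\varphi$ on $j$ vectors transported by $U$. The terms containing first derivatives of the vector field $(v,F)$ cancel. The term $(\Div_vF)\na^j\varphi$ gives a bounded integrating factor.
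\end{proof}

We also use the following consequence of Duhamel's formula. Suppose that a linear system has propagator bounded by $\Pi e^{a|t-\bar t|}$, and that its coefficients are changed by at most $1/(2\Pi)$ in $L^1(dt)$. Then the new propagator is bounded by
\begin{equation}\label{eq:pert}
2\Pi e^{a|t-\bar t|}.
\end{equation}

From now until Section \ref{sec:cor}, $d=2$. Let $\bar f$ be the smooth solution with datum $\bar f_0$ on a short interval $[-T_0,T_0]$, supported in $|v|\leq R_0$. Put $\bar V=(R_0+3)e_1$. A function $f\geq0$ is \emph{admissible} if it is supported in $|v|\leq2|\bar V|$ and $\|f-\bar f\|_\infty\leq\kappa$. We fix $\kappa\in(0,\frac12)$ so small that admissible functions satisfy
\begin{equation}\label{eq:adm}
\rho\geq\tfrac12\min\bar\rho>0,\qquad |u|\leq R_0+1 .
\end{equation}
Norms of forces are taken over $|v|\leq3|\bar V|$. We fix $C_0\geq1$ with $|F[f]|\leq C_0$ for admissible $f$, and shrink $T_0$ so that $C_0T_0\leq1$.

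\section{The iteration scheme}

This section defines the configuration that reproduces itself in the cascade. It has an \emph{order} $k\geq2$ and a large \emph{size} $S$. We set
$$
M=4000k+1,\qquad m=M^2,\qquad N=(m+4)^2,\qquad \La=e^{\sqrt S},\qquad D=S^4 .
$$
Let $n$ and $N_+$ be the values of $m$ and $N$ at order $k+1$, and let $J=n^3$.

Constants $C$ and $c$ may depend on $\bar f$, on the equation, on $k$ and on the number of derivatives taken, but not on $S$. We take $S$ large in terms of these constants, and $o(1)$ refers to $S\to\infty$. We fix a smooth radial cut-off $0\leq\chi\leq1$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$.

\subsection{The model force}
We use rescaled time, position and velocity $(s,y,w)$. Fix smooth odd functions $H$ and $\Theta$ on $\R$ such that
\begin{itemize}
\item $0\leq\dot H\leq1$, $H(y_1)=y_1$ on $[-1,1]$, and $H$ is constant on $[2,\infty)$;
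\item $\Theta(y_1)=y_1^M$ near $0$, $\dot\Theta>0$ away from $0$, and $\Theta(y_1)=y_1$ for $|y_1|\geq1$.
\end{itemize}
Let $\psi_0$ increase smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Choose a smooth $h^0(s,y_1)$ on $[-S,1]\times\R$, odd in $y_1$, as follows. For $s\leq0$ it is $\psi_0(s+S)H(y_1)$. For $s$ near $1$ it solves $\pa_sh^0+h^0\pa_{y_1}h^0=0$ with $h^0(1,y_1)=\Theta(y_1)-y_1$. In between we interpolate with a cut-off in $s$. Define
$$
P=\pa_sh^0+h^0\pa_{y_1}h^0\quad(s\leq1),\qquad P=0\quad(s\geq1).
$$
The functions $h^0$ and $P$ and all their derivatives are bounded independently of $S$. Moreover, $P=y_1$ for $-S+2\leq s\leq0$ and $|y_1|\leq1$.

The force $Pe_1$ preserves the graph $w_1=h^0$ and, near $y_1=0$, attracts trajectories to it exponentially. The particle on the graph with $y_1(1)=\sigma$ arrives at $y_1(2)=\Theta(\sigma)$. The graph thus focuses to order $M$ at $s=2$.

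The true force will only be close to $Pe_1$, and we correct the error with finitely many controls. Let $\mathcal P$ be the space of polynomials of degree less than $m$ in $(z,w)\in\R\times\R^2$, and let $\cK$ be its closed unit ball.

\begin{lemma}\label{lem:control}
There is a linear map $\theta\mapsto\cC_\theta(s,y)$ on $\mathcal P$ with the following properties. Each $\cC_\theta$ is a polynomial of degree less than $m$ in $y$, with coefficients in $C_c^\infty(1,\frac32)$. The Taylor polynomial of degree $m-1$ at the origin of
\begin{equation}\label{eq:var}
-\int_1^2\big[2-s+(s-1)Mw_1^{M-1}\big]\,\cC_\theta\big(s,ze_2+(s-2)w\big)\,ds
\end{equation}
is $\theta$.
\end{lemma}

\begin{proof}
For the control $\psi(s)y_1^ly_2^j$, the expression \eqref{eq:var} equals
$$
w_1^l\int\psi(s)(s-2)^{l+1}\big(z+(s-2)w_2\big)^j\,ds
$$
plus terms of higher degree. Finitely many moments of $\psi$ can be prescribed freely. We therefore obtain each monomial $w_1^lz^{j-i}w_2^i$ modulo terms of higher degree. Downward induction on the degree gives surjectivity, and we take a linear right inverse.
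\end{proof}

\subsection{Lenses}
A \emph{frame} consists of a time $t_0$, a time scale $\tau$, a smooth curve $\gamma$ on $I=[t_-,t_+]=t_0+\tau[-S,3]$, and a matrix
$B=\left(\begin{smallmatrix}b_1&0\\ab_1&b_2\end{smallmatrix}\right)$, subject to
\begin{equation}\label{eq:frame}
\La^{-1}\leq b_1,b_2\leq\tau^2,\qquad 0<\tau\leq S^{-4N},\qquad |a|\leq2|\bar V|,\qquad|\ddot\gamma|\leq2C_0 .
\end{equation}
We put $\lambda=Sb_2/\tau$, so that $\La^{-1}\leq\lambda\leq S^{1-4N}$. For $0\leq i<n$, the $i$-th system of coordinates is
$$
t=t_0+\tau s,\qquad x=\gamma_i(t)+By,\qquad v=\dot\gamma_i(t)+\tau^{-1}Bw,
$$
where $\gamma_i=\gamma+(s-2)iD\,Be_1$. The curves $\gamma_i$ meet at $s=2$. In these coordinates a force $F$ becomes $\F^i=\tau^2B^{-1}(F-\ddot\gamma)$.

We write $|\cdot|_*$ for the largest derivative of order at most $m+2$ in the variables $(s/\lambda,y,w)$. Let $F^\theta$, $\theta=(\theta_0,\dots,\theta_{n-1})\in\cK^n$, be a family of smooth forces, affine in $v$. We call it \emph{focusing} if, on the box $-S\leq s\leq3$, $|y|,|w|\leq S^2$, each $\F^i$ depends continuously on $\theta$ in the norm $\sup|\cdot|_*$ and
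\begin{equation}\label{eq:foc}
\begin{aligned}
|\F^i-Pe_1|_*&\leq S^{-N}&&\text{everywhere},\\
|\F^i-Pe_1|_*&\leq S^{-3N}&&\text{for }s\leq1,\\
|S^{2N}\F^i-\cC_{\theta_i}e_1|_*&\leq(\log S)^{-1/2}&&\text{for }s\geq1,\ |y|\leq1 .
\end{aligned}
\end{equation}

\begin{definition}
A \emph{lens} of order $k$ and size $S$ is a frame with $I\subset(0,T_0)$, together with smooth admissible solutions $f^\theta$ of \eqref{eq:main} on $[0,t_+]$, $\theta\in\cK^n$, such that the following hold for every $f=f^\theta$.
\begin{itemize}
\item[(L1)] With $\kappa_S=\kappa-S^{-1/2}$, we have $\|f-\bar f\|_\infty\leq\kappa_S$. For $t\in I$, we have $|\dot\gamma-\bar V|\leq\kappa_S$, and $|v|\leq|\bar V|+\kappa_S$ on $\supp f(t)$.
\item[(L2)] The family $F[f^\theta]$ is focusing.
\item[(L3)] For $t\in I$, we have $|v-\dot\gamma(t)|\geq4/S$ on $\supp f(t)$.
\item[(L4)] There are $t_b\in[0,t_-]$, $\eta_0\in[\La^{-1},1]$ and a closed set $\cB\subset I\times\T^2$ with the following properties. For $t<t_b$, we have $\|f\|_{C^1}\leq S^{1/4}$. For $t\geq t_b$, we have $f=f^\flat+f^\sharp$, both parts being smooth, non-negative and carried by $F[f]$, with
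\begin{gather*}
\|f^\flat\|_{C^1}\leq S^{1/4},\qquad\|f^\sharp\|_{C^1}\leq(S\eta_0)^{-1},\\
\big|\{v:\dist((x,v),\supp f^\sharp(t))\leq\La^{-1}\}\big|\leq\eta_0\quad\text{if }(t,x)\notin\cB .
\end{gather*}
Each time slice of $\cB$ has measure at most $\eta_0$. Any curve with $|\ddot X|\leq C_0$, and with $(X,\dot X)\in\supp f$ at some time in $I$, spends time at most $\eta_0$ in $\cB$.
\item[(L5)] $\cN_J\leq\La$, where $\cN_j$ is one plus the supremum over $\theta$ and $t$ of the $C^j$ norms of $f$, $f^\flat$ and $f^\sharp$.
\end{itemize}
\end{definition}

In (L4), $f^\sharp$ is the most recent beam and $\cB$ is its focus. Theorem \ref{thm:main} will follow from the next two propositions.

\begin{proposition}\label{prop:step}
Consider a lens of order $k$ and size $S\geq S_0(k)$, and let $k'\in\{k,k+1\}$. There are a member $f=f^\theta$, a new frame, and a new family of solutions satisfying {\rm(L1)--(L4)} with order $k'$ and size $S'=e^{c_kS}$, where $c_k>0$. Moreover, $I'\subset(t_0+\tau,t_+)$, $|\gamma'-\gamma|\leq1/S$ on $I'$, and every new member $f'$ satisfies
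\begin{align}
&\|f'-f\|_{C^k}\leq1/S&&\text{on }[0,t_-],\label{eq:step1}\\
&\|f'-f\|_\infty\leq e^{-S/2},\quad\|f'-f\|_{C^{1-1/k}}\leq1/S&&\text{on }[0,t_+'].\label{eq:step2}
\end{align}
Finally, for every $j$,
\begin{equation}\label{eq:step3}
\cN_j'\leq(e^S\cN_j)^{C(k,j)}\qquad\text{if }S\geq S_0(k,j).
\end{equation}
\end{proposition}

In particular, if $k'=k$ and $S_0(k)$ is large enough, the new family is again a lens.

\begin{proposition}\label{prop:first}
For every $k\geq2$ there are lenses of order $k$ and arbitrarily large size for which $t_+$, $\sup_I|\gamma|$ and $\sup_{\theta,t}\|f^\theta-\bar f\|_{C^{1-1/k}}$ are arbitrarily small.
\end{proposition}

\section{Approximate solutions}\label{sec:beam}

We first construct the new beam in the given force, ignoring its own field. The parameters are
\begin{gather*}
r=e^{-S/(4k)},\qquad\eps=re^{-S},\qquad\eta=r^{1/20},\\
\delta=\eps^{3/m},\qquad R=\delta^{-1/10},\qquad S'=R^{1/(100N_+)} .
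\end{gather*}
Here $r$ and $\eps$ are the scales of the beam across the sheet before and after compression, and $\delta$ is its width in $(y_2,w_2)$ at the focus. Each parameter has the form $e^{\pm cS}$, so powers of $\La$ are negligible in comparison. The definitions of $M$ and $m$ give
\begin{equation}\label{eq:par}
\eps^{-2/M}\leq\eta^{-1/10},\qquad R\leq\eta^{-1/10},\qquad(\eps R)^{1/M}\leq\eta^{2/M}\leq\delta^3 .
\end{equation}
We set
$$
t_0'=t_0+2\tau,\qquad\tau'=\lambda\tau\delta/S',\qquad I'=[t_-',t_+']=t_0'+\tau'[-S',3],
$$
and $\mu(t)=re^{-(t-t_-)/\tau}$. Thus $\mu\geq e^{-3}\eps$ on $I$.

Let $V_i=\dot\gamma_i(t_0')$ and $V_*=V_0+e_2/S$. The \emph{focal trajectory} $X_*$ is the trajectory of $F^\theta$ with $X_*(t_0')=\gamma(t_0')$ and $\dot X_*(t_0')=V_*$. The new focus is
$$
\cB'=\{(t,x):t\in I',\ |x-X_*(t)|\leq\eta^{3/2}\}.
$$
A \emph{profile} is a smooth $G(s,b)\geq0$ supported in $[-S'+\frac12,2]\times[-2R,2R]$, with $|\pa_s^j\pa_b^lG|\leq C_{jl}R^j$. We write
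$$
\cI G(s,b)=\int_\R G(s,b+\varsigma^M)\,d\varsigma .
$$

\begin{proposition}\label{prop:beam}
Let $F^\theta$ be a focusing family with $\|F^\theta\|_{C^j}\leq C\cN_j$ and $\|\Div_vF^\theta\|_{C^j}\leq C$ for all $j$. There is $\theta\in\cK^n$ with the following property. For every $i<n$ and every profile $G$ there is a smooth $g_i\geq0$ on $[t_-,t_+']$, linear in $G$ and carried by $F^\theta$, such that:
\begin{itemize}
\item[(B1)] $\|\na^jg_i(t)\|_\infty\leq(\La\cN_j)^C\mu(t)^{-j}$ for all $j\geq0$.
\item[(B2)] Trajectories in $\supp g_i$ satisfy $|v-V_0|\leq S^{-2}$ and $|U(t,\bar t)|\leq\La^Ce^{|t-\bar t|/\tau}$.
\item[(B3)] If $(t,x)\notin\cB'$, then $|\{v:\dist((x,v),\supp g_i(t))\leq r\}|\leq C\eta^2$.
\item[(B4)] Let $t=t_0'+\tau's'\in I'$ and $x=X_*(t)+Bp$, with $|p|\leq\eps R$. Then $g_i(t,x,\cdot)$ is supported in $|v-V_i|\leq\delta$, and
$$
\int g_i\,dv=\mathsf m_i\Big[\cI G\Big(s',\frac{p_1+i\lambda Dp_2}\eps\Big)+O(R^{-1})\Big],
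$$
where $\mathsf m_i\geq\La^{-C}\eps^{1/M}\delta$ is a number independent of $G$.
\end{itemize}
\end{proposition}

The rest of the section proves this proposition. We work in the $i$-th coordinates and replace $\F^i$ by the globally defined force
$$
\F=Pe_1+\E,\qquad\E=\chi(y/S^2)\chi(w/S^2)(\F^i-Pe_1).
$$
The beam will stay in $|y|\leq CS$, $|w|\leq C$, where the two forces agree.

\subsection{The invariant sheet}

\begin{lemma}\label{lem:sheet}
For $-S\leq s\leq1$, the flow of $\F$ carries the plane $\{w_1=0\}$ at time $-S$ to a graph $w_1=h(s,y,w_2)$, with $\|h(s)-h^0(s)\|_{C^{m+2}}\leq S^{-2N-1}$.
\end{lemma}

\begin{proof}
The graph is invariant exactly when $\tilde h=h-h^0$ solves
$$
\mathsf D\tilde h+(\pa_{y_1}h^0)\tilde h=\E_1,\qquad\mathsf D=\pa_s+h\pa_{y_1}+w_2\pa_{y_2}+\E_2\pa_{w_2},
$$
where $\E$ is evaluated at $w_1=h$ and $\tilde h(-S)=0$. This quasilinear equation has a smooth solution as long as its derivatives remain bounded. Assume that the asserted bound holds up to some time, and apply $\pa^\nu=\pa_{y_1}^{\nu_1}\pa_{y_2}^{\nu_2}\pa_{w_2}^{\nu_3}$ with $|\nu|\leq m+2$. We obtain
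\begin{multline*}
\mathsf D\pa^\nu\tilde h+(\nu_1+1)(\pa_{y_1}h^0)\pa^\nu\tilde h\\
=-\nu_3\,\pa^{\nu+(0,1,-1)}\tilde h+O\Big(\sum_{|\bar\nu|<|\nu|}|\pa^{\bar\nu}\tilde h|\Big)+O(S^{-3N}).
\end{multline*}
The coefficient $\pa_{y_1}h^0$ is non-negative for $s\leq0$ and bounded for $0\leq s\leq1$. The system is triangular when ordered by $(|\nu|,\nu_3)$. It has at most $(m+3)^2$ levels, and integrating each level costs a factor $CS$. Hence $\|\tilde h\|_{C^{m+2}}\leq CS^{(m+3)^2-3N}$, which improves the assumed bound.
\end{proof}

Put $q=w_1-h$ for $s\leq1$, and continue $q$ to $s\geq1$ as a constant along trajectories. Subtracting the equation for $h$ from $\dot w_1=\F_1$ gives
\begin{equation}\label{eq:q}
\dot q=-\mathsf k\,q\quad(s\leq1),\qquad\mathsf k=\pa_{y_1}h^0+O(S^{-2N}),
\end{equation}
where $\mathsf k$ is uniformly Lipschitz in $(y,w)$. For $1\leq s\leq3$ the flow is close to free transport. Thus, in $C^{m+1}_{y,w}$,
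\begin{equation}\label{eq:qfree}
q=w_1+\sigma-\Theta(\sigma)+O(S^{-N}),\qquad\sigma=y_1-(s-1)w_1 .
\end{equation}

\subsection{Choice of the controls}
For $|z|\leq1$, let $\Gamma(z)$ be the $y$-coordinate of $X_*$ at time $s=2+\lambda z$. Since $\F^i$ is affine in $w$,
$$
\pa_z^2\Gamma=\lambda^2\F^i(s,\Gamma,0)+\lambda(\na_w\F^i)\pa_z\Gamma,\qquad\Gamma(0)=0,\quad\pa_z\Gamma(0)=e_2-i\lambda De_1 .
$$
By \eqref{eq:foc}, $\Gamma(z)=ze_2+O(\lambda D)$ in $C^{m+2}$. Define
$$
\cQ(z,p,w)=q(2+\lambda z,\Gamma(z)+p,w).
$$
In the variable $z$, the transport equation for $q$ has coefficients of size $O(\lambda)$ in $C^{m+2}$ on bounded sets. Consequently $\cQ$ is bounded in $C^{m+1}$ near the origin, and
\begin{equation}\label{eq:Qq}
\cQ(z,p,w)=q(2,ze_2+p,w)+O(\lambda D)\quad\text{in }C^m .
\end{equation}

\begin{lemma}\label{lem:tune}
There is $\theta\in\cK^n$ such that, for every $i<n$ and near the origin,
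\begin{equation}\label{eq:tuned}
\cQ(z,0,w)=w_1^M+\mathcal R,\qquad|\na^j\mathcal R|\leq C(|z|+|w|)^{m-j}\quad(j\leq2).
\end{equation}
For this choice, $\na_p\cQ(0)=q_0\,(1,i\lambda D)$ with $q_0=1+o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal T_i(\theta)\in\mathcal P$ be the Taylor polynomial of $\cQ(z,0,w)-w_1^M$. It is continuous in $\theta$. If $h(1)$ were equal to $h^0(1)$, integration along the backward trajectory would give
$$
q(2,y,w)=y_1-\int_1^2(2-s)\F_1\,ds-\Theta\Big(y_1-w_1+\int_1^2(s-1)\F_1\,ds\Big).
$$
At $y=ze_2$ this equals $w_1^M$ when the force vanishes, because $M$ is odd. Its first variation in the direction $\cC_{\theta_i}e_1$ is \eqref{eq:var}. Near the origin, $\F=S^{-2N}(\cC_{\theta_i}e_1+o(1))$.

The remaining errors in $C^{m-1}$ are $O(S^{-4N})$ from quadratic terms, $O(S^{-2N-1})$ from Lemma \ref{lem:sheet}, and $O(S^{5-4N})$ from \eqref{eq:Qq}. Hence $S^{2N}\mathcal T_i(\theta)=\theta_i+o(1)$, uniformly in $\theta$. The map $\theta\mapsto(\theta_i-S^{2N}\mathcal T_i(\theta))_i$ sends $\cK^n$ to itself. At a Brouwer fixed point all $\mathcal T_i$ vanish, which gives \eqref{eq:tuned}.

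At $(s,y,w)=(2,0,0)$ we now have $\na_wq=0$, so $\pa_sq=0$ by the transport equation. The identity $\pa_z\cQ(0)=0$ then reads $(e_2-i\lambda De_1)\cdot\na_yq=0$. Together with \eqref{eq:qfree}, this proves the last claim.
\end{proof}

We fix this $\theta$ from now on.

\subsection{Labels of the particles that reach the focus}
Let $c_0>0$ be a small constant. A trajectory of $\F$ is \emph{central} if $|q|\leq r^{1/2}$ at all times and $|(y,w)|\leq c_0$ at $s=2$. For such a trajectory there is exactly one $z$ such that its position at time $2+\lambda z$ has the form $\Gamma(z)+p_1e_1$. If $w$ is its velocity at that time, we call $(p_1,z,w)$ its \emph{crossing data}. They are $C^1$-close to $(y_1,y_2,w)|_{s=2}$. Since $\pa_{p_1}\cQ$ is close to $1$, we may also use $(q,z,w)$ as coordinates.

To a central trajectory we associate
\begin{itemize}
\item its \emph{label} $\ell$, the value of $(y_2+(2-s)w_2,\,w_2)$ at $s=-S$;
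\item its contraction factor $\vartheta=\exp(-\int_{-S}^1\mathsf k\,ds)$;
\item the factor $\varpi=\exp(-\int\Div_vF^\theta\,dt)$, taken from $t_-$ to the crossing.
\end{itemize}
The subscript $0$ refers to the trajectory with zero crossing data.

\begin{lemma}\label{lem:label}
There is a smooth map $(Z,W):\R^2\to\R^2$, uniformly within $o(1)$ of the identity, with $|\na^j(Z,W)|\leq Cr^{1-j}$ for $j\geq1$, such that every central trajectory satisfies
\begin{gather}
|y_1(-S)|\leq\tfrac12,\qquad ce^{-S}\leq\vartheta\leq Ce^{-S},\label{eq:lab1}\\
|(Z,W)(\ell)-(z,w_2)|\leq|w_1|+r^{1/2},\label{eq:lab2}\\
|\log(\vartheta/\vartheta_0)|+|\log(\varpi/\varpi_0)|\leq CS^2(|z|+|w|+r^{1/2}).\label{eq:lab3}
\end{gather}
\end{lemma}

\begin{proof}
For $s\leq1$ we have $\dot y_1=h^0(s,y_1)+O(S^{-2N})$. Since $h^0(s,0)=0$, and $\pa_{y_1}h^0\geq0$ for $s\leq0$, backward integration gives $|y_1|\leq Cc_0\leq\frac12$. Thus $\pa_{y_1}h^0=1$ along the trajectory for $-S+2\leq s\leq0$, and \eqref{eq:lab1} follows.

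Take two central trajectories, and let $\Delta$ be the distance between their values of $(z,w)$. At $s=1$ they differ by at most $C(\Delta+r^{1/2})$. For $s\leq1$, the difference $\xi$ of their coordinates $(y_1,y_2,w_2)$ satisfies
$$
\dot\xi_1=\bar h\,\xi_1,\qquad\dot\xi_2=\xi_3,\qquad\dot\xi_3=0,
$$
up to errors $O(S^{-2N}|\xi|+r^{1/2})$. Here $\bar h$ is bounded, and non-negative for $s\leq0$. Integrating backward, the trajectories stay within $CS(\Delta+r^{1/2})$ of each other. This proves \eqref{eq:lab3}.

The derivative of $(y_2+(2-s)w_2,w_2)$ along a trajectory is $((2-s)\E_2,\E_2)$. At the crossing this pair equals $(z,w_2)+O(\lambda D)$ in $C^1$. Therefore $\ell-(z,w_2)=O(S^{2-N})$, and its values on our two trajectories differ by at most $CS^{3-N}(\Delta+r^{1/2})$.

These estimates also hold with $c_0$ replaced by a fixed multiple. On the surface $\{q=w_1=0\}$, the map $(z,w_2)\mapsto\ell$ is thus a small Lipschitz perturbation of the identity. Extend it to $\R^2$ by cutting off the perturbation, invert it, and mollify the inverse at scale $r$. This defines $(Z,W)$. To obtain \eqref{eq:lab2}, compare a central trajectory with the one on this surface that has the same $(z,w_2)$.
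\end{proof}

\subsection{Proof of Proposition \ref{prop:beam}}
Let $g_i$ be carried by $F^\theta$, with
\begin{equation}\label{eq:gi}
g_i|_{s=-S}=\chi(y_1)\,\chi\Big(\frac W\delta\Big)\,G\Big(\frac{S'Z}\delta,\frac{\vartheta_0w_1}{q_0\eps}\Big),
\end{equation}
where $(Z,W)$ is evaluated at $(y_2+(2+S)w_2,w_2)$. By \eqref{eq:q} and \eqref{eq:lab1}, on the support we have $|q|\leq CrR\leq r^{1/2}$ at all times. Hence $|w|\leq C$ and $|y|\leq CS$ there, as announced. Moreover, $y_2,w_2=o(1)$ at $s=2$.

\smallskip
1. \emph{Proof of {\rm(B1)} and {\rm(B2)}.} The velocity bound follows from \eqref{eq:frame}. Let $(\xi,\dot\xi)$ solve the linearized equations along a trajectory in the support, and put $\zeta=\dot\xi_1-(\pa_{y_1}h^0)\xi_1$. Since $w_1-h^0=O(S^{-2N})$, for $s\leq0$ we have
$$
\dot\xi_1=(\pa_{y_1}h^0)\xi_1+\zeta,\qquad\dot\zeta=-(\pa_{y_1}h^0)\zeta,\qquad\ddot\xi_2=0,
$$
up to coefficients $O(S^{-2N})$. As $0\leq\pa_{y_1}h^0\leq1$, \eqref{eq:pert} bounds the propagator by $CSe^{|s-\bar s|}$. The interval $0\leq s\leq3$ costs a constant, and the change of coordinates costs $\La^C$. This proves (B2).

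At $t_-$, (B1) follows from \eqref{eq:gi} and Lemma \ref{lem:label}. It propagates by Lemma \ref{lem:duh} and induction on $j$, because $|U(\bar t,t)|\leq\La^C\mu(\bar t)/\mu(t)$ for $\bar t\leq t$.

\smallskip
2. \emph{Geometry of the support for $s\geq1$.} A trajectory in the support with $y_1(1)=\sigma$ has $y_1(2)=\Theta(\sigma)+o(1)$ and $w_1(2)=\Theta(\sigma)-\sigma+o(1)$. If it is not central, then $|\sigma|\geq c_0/2$. In that case \eqref{eq:qfree} gives
\begin{equation}\label{eq:nonc}
\pa_{w_1}q=2-s+(s-1)\dot\Theta(\sigma)+o(1)\geq c,\qquad\text{and }|y_1|\geq c\text{ for }t\in I'.
\end{equation}

Now take a central trajectory in the support, with crossing data $(p_1,z,w)$. By Lemma \ref{lem:label}, it has $|q|\leq C\eps R$ for $s\geq1$, and $|z|+|w_2|\leq C(\delta+|w_1|)$. So $\mathcal R$ and its first two derivatives are $O(\eps^2+|w_1|^{M+1})$. For $c_0$ small, \eqref{eq:tuned} yields at the crossing
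\begin{gather}
|p_1|\leq C(|w_1|^M+\eps R),\qquad|w_1|^M\leq C(|p_1|+\eps R),\label{eq:cross}\\
|\pa_{w_1}q|\leq C(|w_1|^{M-1}+\eps R),\qquad|\pa_{w_1}^2q|\geq|w_1|^{M-2}-C\eps R .\notag
\end{gather}
Differentiating the transport equation for $q$ gives, along the trajectory,
$$
\frac d{ds}\pa_{w_1}q=-\pa_{y_1}q+o(1)\leq-\frac12,\qquad\Big|\frac d{ds}\pa_{w_1}^2q\Big|\leq C .
$$
Let $\Sigma=|\pa_{w_1}q|+|\pa_{w_1}^2q|$ at time $s$, and let $\Delta=|s-2-\lambda z|$. The preceding bounds show that
$$
\Delta\leq C(\Sigma+|w_1|^{M-1}+\eps R),\qquad|w_1|^{M-2}\leq\Sigma+C\Delta+C\eps R .
$$
Since $|w_1|\leq2c_0$, we conclude that
\begin{equation}\label{eq:Sig}
\Delta+|w_1|^{M-2}\leq C(\Sigma+\eps R).
\end{equation}

\smallskip
3. \emph{Proof of {\rm(B3)}.} Points within distance $r$ of the support have $|q|\leq r^{1/2}=\eta^{10}$ and $|w|\leq C$. For $s\leq1$ this suffices, since $\pa_{w_1}q=1$ and $|\det(\tau^{-1}B)|\leq1$.

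Let $s\geq1$, and suppose that $\Sigma\leq2\eta^2$ at a point of the support. Its trajectory is central by \eqref{eq:nonc}. By \eqref{eq:Sig}, \eqref{eq:cross} and \eqref{eq:par}, we have $\Delta+|p_1|\leq C\eta^2$ and $|w_1|\leq C\delta^3$. Then \eqref{eq:lab2} gives
$$
\frac{t-t_0'}{\tau'}=\frac{S'(s-2)}{\lambda\delta}=\frac{S'Z}\delta+o(1)\geq-S' .
$$
So $t\in I'$, and the point is within $C\eta^2/\lambda$ of $X_*(t)$.

Consequently, if $(t,x)\notin\cB'$, then $\Sigma\geq\eta^2$ at every $(x,v)$ within distance $r$ of the support. Fix $w_2$, and divide the range of $w_1$ into $C\eta^{-2}$ intervals of length $c\eta^2$. On an interval containing such a point, one of $|\pa_{w_1}q|$ and $|\pa_{w_1}^2q|$ stays above $\eta^2/4$. The part of that interval where $|q|\leq\eta^{10}$ has measure at most $C(\eta^{10}/\eta^2)^{1/2}=C\eta^4$. Summing over the intervals and integrating in $w_2$ proves (B3).

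\smallskip
4. \emph{Proof of {\rm(B4)}.} Put $\bar z=\delta s'/S'$. By \eqref{eq:nonc}, only central trajectories contribute at $(t,x)$. A central trajectory through $(t,x)$ with velocity $w$ has crossing data within $C\eps R$ of $(0,\bar z,w)$. By \eqref{eq:cross} and \eqref{eq:lab2}, the velocity support therefore lies in
$$
\mathcal W=\{|w_1|\leq C(\eps R)^{1/M},\ |w_2|\leq2\delta\}.
$$
This proves the first assertion. For every $w\in\mathcal W$, Lemma \ref{lem:tune} gives
$$
q=\cQ(\bar z,p,w)=w_1^M+q_0(p_1+i\lambda Dp_2)+O(\eps R\delta).
$$
In particular $|q|\leq C\eps R$. By \eqref{eq:q}, $|q|\leq CrR$ at earlier times, so the trajectory is central. Its initial value of $w_1$ is $q/\vartheta$. Inserting Lemma \ref{lem:label} into \eqref{eq:gi}, we find on $\mathcal W$
$$
g_i=\varpi_0\,\chi\Big(\frac{w_2}\delta\Big)\,G\Big(s',\frac{w_1^M}{q_0\eps}+\frac{p_1+i\lambda Dp_2}\eps\Big)+O(\delta R^2).
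$$
The main term is also supported in $\mathcal W$. Integration gives (B4) with
$$
\mathsf m_i=\varpi_0\,b_1b_2\tau^{-2}(q_0\eps)^{1/M}\delta\int_\R\chi
$$
and an error $O(\delta R^3)$ inside the bracket. \qed

\section{Nonlinear stability (Proof of Proposition \ref{prop:step})}\label{sec:nonlin}

Apply Proposition \ref{prop:beam} to the given lens, and write $f=f^\theta$ and $F=F[f]$. Primed objects, such as $P'$, $\cC'$, $N'$, $n'$ and $D'$, refer to order $k'$ and size $S'$. We first choose the profiles so that the beams produce the next focusing force. We then turn the sum of $f$ and the beams into an exact solution.

\subsection{The new frame and the profiles}\label{sec:prof}
Let $\mathbf e^i=\beta(V_i-u)/\rho$, with $\rho$ and $u$ evaluated at $(t_0',\gamma(t_0'))$. By \eqref{eq:adm}, $\mathbf e^i_1\geq c$ and the slopes $a_i=\mathbf e_2^i/\mathbf e_1^i$ satisfy $|a_i|\leq2|\bar V|$. Define $B'$ by
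$$
a'=a_0,\qquad b_1'=\eps b_1,\qquad b_2'=\eps\tau/(SD).
$$
If $Bp=B'y$, a direct computation gives
$$
\frac{p_1+i\lambda Dp_2}\eps=\varphi_i(y):=y_1+i(y_2+\varrho y_1),\qquad\varrho=\frac{b_1'}{b_2'}(a'-a).
$$
Moreover,
$$
(B')^{-1}\mathbf e^i=\frac{\mathbf e_1^i}{b_1'}\,\mathbf d_i,\qquad\mathbf d_i=\Big(1,\frac{b_1'}{b_2'}(a_i-a')\Big).
$$
Since $b_1'/b_2'\leq S^5\tau$, we have $|\varrho|+|\mathbf d_i-e_1|\leq1/S$. Note that $\varphi_0(y)=y_1$ and $\mathbf d_0=e_1$ exactly.

As $n\geq m'$, a Vandermonde argument shows that the powers of $\varphi_0,\dots,\varphi_{n-1}$ span the polynomials of degree less than $m'$. For $\theta\in\cK'$ we can thus write
$$
\cC'_\theta(s,y)=\sum_{i<n}\cC'_{\theta,i}(s,\varphi_i(y)).
$$
Each $\cC'_{\theta,i}$ is linear in $\theta$ and polynomial in its last argument, with coefficients bounded in $C_c^\infty(1,\frac32)$. For $\theta'\in(\cK')^{n'}$, put
\begin{align*}
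\psi_i^\theta(s,b)&=\mathbf 1_{i=0}\,\chi(b/S'^3)P'(s,b)+S'^{-2N'}\chi(b/4n)\,\cC'_{\theta,i}(s,b),\\
\Psi_i(s,b)&=\sum_{l<n'}\psi_i^{\theta_l'}\big(s,b-(s-2)lD'\varphi_i(e_1)\big),\\
\mathcal G(s,y)&=\sum_{i<n}\Psi_i(s,\varphi_i(y))\,\mathbf d_i .
\end{align*}
These functions vanish for $s\geq\frac32$. For $s\leq\frac32$, the terms of $\Psi_i$ have centers at least $S'^4/4$ apart. Hence, for $|y|\leq S'^2$,
\begin{multline}\label{eq:target}
\mathcal G\big(s,y+(s-2)lD'e_1\big)\\
=P'e_1+S'^{-2N'}\sum_{i<n}\chi\big(\varphi_i(y)/4n\big)\,\cC'_{\theta_l',i}(s,\varphi_i(y))\,\mathbf d_i .
\end{multline}
The last sum is bounded with its derivatives, vanishes for $s\leq1$, and equals $\cC'_{\theta_l'}e_1+O(1/S)$ for $|y|\leq1$. Since $\log S'=c_kS$, any force within $S'^{-4N'}$ of \eqref{eq:target} in the norm $\sup|\cdot|_*$ satisfies \eqref{eq:foc} at the new level.

It remains to produce $\Psi_i$ from a non-negative profile. The operator $\cI$ is convolution in $b$ with $M^{-1}|b|^{1/M-1}$, so $\cI^{-1}$ is a multiple of $|\pa_b|^{1/M}$. The function $\Psi_i$ is supported in $|b|\leq S'^6$ and is bounded with its $b$-derivatives. Thus $\cI^{-1}\Psi_i$ is bounded by a constant $C_1$ independent of $\theta'$, has bounded $b$-derivatives, and is $O(S'^6|b|^{-1-1/M})$ for $|b|\geq R/2$.

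Let $\psi(s)\geq0$ be a cut-off supported in $[-S'+\frac12,2]$ and equal to $1$ on $[-S'+1,\frac32]$. Then
$$
G_i^0=\chi(b/R)\big(C_1\psi(s)+\cI^{-1}\Psi_i\big)\geq0 .
$$
For $|b|\leq S'^6$, truncating $\cI^{-1}\Psi_i$ causes an error $O(S'^6/R)$, and $\cI[\chi(\cdot/R)]$ varies by $O(S'^6R^{1/M-1})$. Therefore
\begin{equation}\label{eq:abel}
\cI G_i^0(s,b)=\Psi_i(s,b)+c_R\psi(s)+O(R^{-2/3})\qquad(|b|\leq S'^6),
\end{equation}
where $c_R\leq CR^{1/M}$ is a constant.

The term $c_R\psi$ is a uniform acceleration, which we absorb into the frame. Let $\xi(s)$ solve $\ddot\xi=c_R\psi\sum_i\mathbf d_i$ with zero data at $s=-S'$, so that $|\xi|+|\dot\xi|\leq R^{1/4}$. Set
$$
\gamma'(t)=X_*(t)+B'\xi\Big(\frac{t-t_0'}{\tau'}\Big),\qquad G_i(s,b)=G_i^0\big(s,b-\varphi_i(\xi(s))\big).
$$
Each $G_i$ is a profile. The new frame does not depend on $\theta'$. It satisfies \eqref{eq:frame}, because $\La^{-C}\eps\leq b_1',b_2'\leq\eps$ and $\delta^2\leq\tau'\leq\delta$. On $I'$ we have
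\begin{equation}\label{eq:newvel}
|\gamma'-\gamma|\leq1/S,\qquad|\dot\gamma'-V_*|\leq S^{-2}.
\end{equation}

With $g_i$ given by Proposition \ref{prop:beam} for the profile $G_i$, define
\begin{equation}\label{eq:g}
g=\sum_{i<n}\frac{b_1'}{\tau'^2\,\mathbf e_1^i\,\mathsf m_i}\,g_i,\qquad A=\eps^{1-2/M}.
\end{equation}
The coefficients are at most $\La^C\eps^{1-1/M}\delta^{-5}\leq A$. By (B1),
\begin{equation}\label{eq:gb}
\|\na^jg(t)\|_\infty\leq(\La\cN_j)^CA\,\mu(t)^{-j}.
\end{equation}
The new solution $f'$ is the solution of \eqref{eq:main} with
$$
f'(t_-)=f(t_-)+g(t_-).
$$
It is non-negative. We write $F'=F[f']$ and $E=F'-F$.

\subsection{Backward in time}
Since $A\leq e^{-9S/10}$ and $r^{k+1}\geq e^{-S/2}$, \eqref{eq:gb} shows that $\|g(t_-)\|_{C^{k+1}}=o(1)$.

On $[t_b,t_-]$ we split $f'$ into the parts issued from $f^\flat+g$ and from $f^\sharp$, and form the pairs $\mathbf f'$ and $\mathbf f$. Assume, going backward, that $f'$ is admissible, that $\|\mathbf f'-\mathbf f\|_{C^1}\leq1$, and that the second part of $f'$ is supported within $\La^{-1}$ of $\supp f^\sharp$. The set $\cB$ contains no time before $t_-$, so Lemma \ref{lem:tame} applies. Its Gronwall factor is $e^{CS^{1/4}}\leq\La$. Hence
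\begin{equation}\label{eq:back}
\|\mathbf f'-\mathbf f\|_\infty\leq\La^CA,\qquad\|\mathbf f'\|_{C^j}\leq C\La\big(\cN_j+\|g(t_-)\|_{C^j}\big).
\end{equation}
Interpolation with $j=k+1$ gives $\|\mathbf f'-\mathbf f\|_{C^k}\leq\La^CA^{1/(k+1)}$. Since $|\na F|\leq CS^{1/4}$ and $|E|\leq\La^CA$, corresponding trajectories of $F$ and $F'$ stay within $\La^CA$. Velocities change by at most $C_0T_0\leq1$. Recalling that $\eta_0\geq\La^{-1}$, we see that all three assumptions improve.

On $[0,t_b]$ the same argument applies without splitting. Thus $f'$ is smooth and admissible on $[0,t_-]$, and the bounds \eqref{eq:step1}--\eqref{eq:step3} hold on that interval.

\subsection{Forward in time}
Put $t_1=t_-$. Let $\tilde f^\flat$, $\tilde f^\sharp$ and $\tilde g$ be carried by $F'$ and equal to $f^\flat$, $f^\sharp$ and $g$ at $t_1$. Their sum is $f'$. We write $\cL$ for any quantity of the form $(\La\cN_j)^C$.

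\begin{lemma}\label{lem:forward}
The solution $f'$ is smooth and admissible on $[t_1,t_+']$, and $\supp\tilde g$ stays within $r/2$ of $\supp g$. Moreover,
\begin{equation}\label{eq:close}
\|f'-f-g\|_\infty+\|f'-f\|_{L^1}\leq\eps\eta^{1/2},
\end{equation}
and, for $j\geq1$ and $S\geq S_0(k,j)$,
\begin{equation}\label{eq:high}
\|\na^j\tilde f^\flat\|_\infty+\|\na^j\tilde f^\sharp\|_\infty\leq\cL\mu^{1-j},\qquad\|\na^j\tilde g\|_\infty\leq\cL A\mu^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
A trajectory of $F'$ is \emph{old} if it meets $\supp f$ at some time, and \emph{new} if it meets $\supp g$. We argue by continuity. Assume that, up to some time,
\begin{itemize}
\item $\|f'-f\|_\infty\leq1/S$;
\item trajectories of $F$ and $F'$ from the same point of $\supp f'(t_1)$ stay within $r$;
\item $\int|\na F'|\,dt\leq1$ on old trajectories, and $\int|\na E|\,dt\leq\eta^{1/5}$ on new ones.
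\end{itemize}

\smallskip
1. \emph{Weights.} Put
$$
\omega_0=\eta_0+\mathbf 1_{\cB},\quad\omega=\eta+\mathbf 1_{\cB'},\quad\Omega=S^{1/4}+\frac{\omega_0}{S\eta_0},\quad\Omega'=\frac{A\omega}\mu .
$$
By (L4) and (B3), the velocity supports of $f^\sharp,\tilde f^\sharp$ at $(t,x)$ have measure at most $C\omega_0$, and those of $g,\tilde g$ have measure at most $C\omega$. Also, $\int\omega_0\,dx\leq2\eta_0$ and $\int\omega\,dx\leq2\eta$.

Velocities change by at most $C|I|\leq S^{-2}$ during $I$. By (L3) and (B2), all old and new trajectories therefore satisfy
\begin{equation}\label{eq:trans}
|v-V_*|\geq\frac1{2S}.
\end{equation}
They spend time at most $CS\eta^{3/2}\leq\eta$ in $\cB'$. Using \eqref{eq:par} and (L4), we obtain
\begin{equation}\label{eq:w}
\begin{aligned}
&\int\omega\,dt\leq2\eta,\quad\int\Omega'\,dt\leq C\eta^{9/10}&&\text{on old and new trajectories},\\
&\int\Omega\,dt\leq3/S&&\text{on old trajectories}.
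\end{aligned}
\end{equation}
On new trajectories we only use $\Omega\leq C\La$.

\smallskip
2. \emph{Uniform estimates.} Let $\mathsf E(t,x)=\int|f'-f|\,dv+\|f'-f\|_{L^1}$. By \eqref{eq:reg} and \eqref{eq:du}, $|E|+|\Div_vE|\leq C\mathsf E$. Let $\mathsf x_0$ and $\mathsf y_0$ be the suprema of $\int\mathsf E\,dt$ over old and new trajectories, respectively. Integrating the equations for the differences along trajectories of $F'$ gives
\begin{gather*}
\|\tilde f^\flat-f^\flat\|_\infty\leq CS^{1/4}\mathsf x_0,\qquad\|\tilde f^\sharp-f^\sharp\|_\infty\leq\frac{C\mathsf x_0}{S\eta_0},\\
\|\tilde g-g\|_\infty\leq\La^C\frac A\eps\,\mathsf y_0 .
\end{gather*}
Since $\|\tilde g\|_\infty\leq\La^CA$, it follows that $\mathsf E\leq C\Omega\mathsf x_0+\La^CA\omega$. By \eqref{eq:w},
$$
\mathsf x_0\leq\frac CS\mathsf x_0+\La^CA\eta,\qquad\mathsf y_0\leq C\La\mathsf x_0+\La^CA\eta .
$$
As $A\leq\eps\eta^{-1/10}$, we get $\mathsf x_0+\mathsf y_0\leq\eps\eta^{4/5}$. This proves \eqref{eq:close} and
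\begin{equation}\label{eq:oldclose}
\|\tilde f^\flat-f^\flat\|_\infty+\|\tilde f^\sharp-f^\sharp\|_\infty\leq\eps\eta^{3/4}.
\end{equation}
In particular $\|f'-f\|_\infty\leq\La^CA$, which improves the first assumption.

\smallskip
3. \emph{Trajectories.} Since $|\na F|\leq C\Omega$, (L4) shows that trajectories of $F$ in $\supp f$ have bounded propagators. Those in $\supp g$ satisfy (B2). The difference $\Delta$ of corresponding trajectories of $F'$ and $F$ solves the linearized equation with source $O(\La r|\Delta|+|E|)$. Duhamel's formula with the weight $e^{-(t-t_1)/\tau}$ gives
$$
|\Delta|\leq\La^Ce^S\eps\eta^{4/5}\leq r/2 .
$$
This improves the second assumption.

Old trajectories have bounded propagators by the third assumption. For trajectories in $\supp\tilde g$, the linearized coefficients differ from the unperturbed ones by at most $C\La r+\eta^{1/5}$ in $L^1(dt)$. By \eqref{eq:pert}, their propagators satisfy $|U(\bar t,t)|\leq\La^C\mu(\bar t)/\mu(t)$ for $\bar t\leq t$.

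\smallskip
4. \emph{Derivatives.} Lemma \ref{lem:duh} now gives
\begin{equation}\label{eq:first}
\|\tilde f^\flat\|_{C^1}\leq CS^{1/4},\qquad\|\tilde f^\sharp\|_{C^1}\leq\frac C{S\eta_0},\qquad\|\na\tilde g\|_\infty\leq\La^C\frac A\mu .
\end{equation}
Thus $|\na F'|\leq C\Omega+\La^C\Omega'$, and $\int|\na F'|\,dt\leq C/S$ on old trajectories.

For $j\geq2$, let $\mathsf x_j$ and $\mathsf y_j$ be the suprema of $\int\mu^{j-1}|\na^jF'|\,dt$ over old and new trajectories. Assume that \eqref{eq:high} holds at all lower orders, and that $\mathsf x_l+\mathsf y_l\leq\cL$ for $2\leq l<j$. Since $\mu$ decreases, Lemma \ref{lem:duh} and \eqref{eq:first} give
\begin{gather*}
\mu^{j-1}\|\na^j\tilde f^\flat\|_\infty\leq\cL+CS^{1/4}\mathsf x_j,\qquad\mu^{j-1}\|\na^j\tilde f^\sharp\|_\infty\leq\cL+\frac{C\mathsf x_j}{S\eta_0},\\
\mu^j\|\na^j\tilde g\|_\infty\leq A(\cL+\La^C\mathsf y_j).
\end{gather*}
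For $1\leq l<j$ we have $|\na^l(\rho',\rho'u')|\leq\cL\mu^{1-l}(1+\Omega')$. In the chain rule for $\na^ju'$, every product of two or more such factors is at most $\cL\mu^{1-j}(1+\Omega')$, because $\mu(1+\Omega')=\mu+A\omega\leq1$. Hence
$$
\mu^{j-1}|\na^jF'|\leq\cL(1+\Omega')+C\Omega\mathsf x_j+\La^C\Omega'\mathsf y_j .
$$
Integrating and using \eqref{eq:w},
$$
\mathsf x_j\leq\cL+\frac CS\mathsf x_j+\eta^{3/4}\mathsf y_j,\qquad\mathsf y_j\leq\cL+C\La\mathsf x_j+\eta^{3/4}\mathsf y_j .
$$
Since $\La\eta^{3/4}=o(1)$, we obtain $\mathsf x_j+\mathsf y_j\leq\cL$. This proves \eqref{eq:high} by induction.

Finally, interpolate between \eqref{eq:oldclose} and \eqref{eq:high} with $j=2$. The gradients of $\tilde f^\flat-f^\flat$ and $\tilde f^\sharp-f^\sharp$ are then at most $\eta^{1/3}$. Therefore
$$
|\na E|\leq C\eta^{1/3}+\La^C\Omega'+\La^CA,
$$
and $\int|\na E|\,dt\leq\eta^{1/4}$ on new trajectories. All the assumptions have been improved. By \eqref{eq:first}, the solution continues up to $t_+'$.
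\end{proof}

\subsection{End of the proof of Proposition \ref{prop:step}}\label{sec:end}
On $[t_-,t_+']$ we have $\|f'-f\|_\infty\leq\La^CA$ and $\|f'-f\|_{C^1}\leq\La^CA/\eps$. Since $2/M<1/k$, interpolation gives \eqref{eq:step2}. The bound \eqref{eq:step3} follows from \eqref{eq:back} and \eqref{eq:high}.

The quantities in (L1) have increased by at most $2/S\leq\kappa_{S'}-\kappa_S$. Property (L3) follows from \eqref{eq:newvel} and \eqref{eq:trans}. For (L4) we take $t_b'=t_-$, $\eta_0'=\eta$, the set $\cB'$, and the splitting of $f'$ into $\tilde f^\flat+\tilde f^\sharp$ and $\tilde g$. The required $C^1$ bounds hold because
$$
C\La\leq S'^{1/4},\qquad\La^CA/\eps\leq(S'\eta)^{-1}.
$$
The remaining conditions in (L4) follow from (B3), Lemma \ref{lem:forward} and \eqref{eq:trans}.

We turn to (L2). Let $(t,x,v)$ lie in one of the new boxes, and write $t=t_0'+\tau's'$ and $x=\gamma'(t)+B'y'$. Then $|y'|\leq CS'^5$, and $x=X_*(t)+Bp$ with $Bp=B'(y'+\xi(s'))$. In particular $|p|\leq\eps R$. By \eqref{eq:reg}, \eqref{eq:du} and \eqref{eq:close},
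$$
E=\frac\beta{\rho'}\int(v-u)g\,dv+O(\eps\eta^{1/2}).
$$
On the support of $g_i(t,x,\cdot)$ we have $\beta(v-u)/\rho'=\mathbf e^i+O(\La^C\delta)$. Hence (B4), \eqref{eq:g} and \eqref{eq:abel} give
$$
\tau'^2(B')^{-1}E=\mathcal G(s',y')+\ddot\xi(s')+O(R^{-2/3}).
$$
The old force is almost uniform on the new scale. Indeed, $|x-X_*|\leq\eps R$ and $|v-\dot X_*|\leq\eps R/\tau'$, so
$$
\big|\tau'^2(B')^{-1}(F(t,x,v)-\ddot X_*)\big|\leq\La^C\tau'R\leq R^{-1}.
$$
By the definition of $\gamma'$, the force $F'$ in the $l$-th new coordinates thus differs from \eqref{eq:target} by a function $\E'$ with $|\E'|\leq R^{-1/2}$.

To control derivatives, use \eqref{eq:high} and express time derivatives through the equation. For $j\leq J$, the coefficients of the affine map $v\mapsto F'$ then have $(t,x)$-derivatives of order $j$ bounded by $\La^C\eps^{-j}$. In the same way, (L5) bounds the derivatives of $X_*$ up to order $J+2$ by $\La^C$. The units of $s'/\lambda'$ and $y'$ are $\lambda'\tau'=S'b_2'\leq S'\eps$ and $|B'|\leq C\eps$. Consequently, in the variables $(s'/\lambda',y',w')$,
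$$
\|\E'\|_{C^J}\leq\La^C\eps^{-1}S'^J\leq\eps^{-2}S'^J .
$$
For $j=m'+2$, the choice $J=n^3$ gives $j/J\leq\frac12$ and $\eps^{-2j/J}\leq R^{1/8}$. By interpolation,
$$
|\E'|_*\leq CR^{-1/8}S'^{m'+2}\leq S'^{-4N'} .
$$
This proves \eqref{eq:foc} at the new level.

Lastly, $g(t_-)$ is affine in $\theta'$. By Lemma \ref{lem:tame} and the $C^J$ bounds, which are uniform in $\theta'$, the new forces depend continuously on $\theta'$. This completes the proof. \qed

\section{Blow-up of solutions (Proof of Theorem \ref{thm:main})}

\subsection{Proof of Proposition \ref{prop:first}}
We compress the first beam with an artificial force at negative times. Take $S$ large, $\tau=S^{-4N}$, $B=\tau^2\mathrm{Id}$ and $t_0=-\frac74\tau$. Let $\gamma$ be the trajectory of $F[\bar f]$ with $\gamma(0)=0$ and $\dot\gamma(0)=\bar V$. Writing $y^{(i)}$ for the $i$-th position coordinate, set
$$
F^\theta=F[\bar f]+\sum_{i<n}\Big(\chi\big(y^{(i)}/S^3\big)P(s,y_1^{(i)})+S^{-2N}\chi\big(y^{(i)}/2\big)\cC_{\theta_i}(s,y^{(i)})\Big)e_1 .
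$$
The terms of the sum have disjoint supports and vanish for $t\geq0$. The contribution of $F[\bar f]-\ddot\gamma$ to $|\F^i|_*$ is $O(\tau D)$. So the family is focusing, and Proposition \ref{prop:beam} applies with $\cN_j$ a power of $S$.

Define the new frame and $g$ as in Section \ref{sec:prof}, using the moments of $\bar f$. For $t\geq0$, $g$ is carried by $F[\bar f]$. Let $f'$ solve \eqref{eq:main} with $f'(0)=\bar f_0+g(0)$. The bounds in (L1), (L3) and (L4) hold with $f=f^\flat=\bar f$, $f^\sharp=0$, $\eta_0=1$ and $\cB=\emptyset$. The proof of Lemma \ref{lem:forward} applies with $t_1=0$, since \eqref{eq:gb} is valid at every time. Section \ref{sec:end}, with $t_b'=0$, then gives (L1)--(L4) at order $k$ and size $S'$.

Property (L5) holds because $\cN_J'\leq e^{CS}$. Finally, $t_+'$, $\sup|\gamma'|$ and $\|f'-\bar f\|_{C^{1-1/k}}$ are at most $2/S$. \qed

\subsection{Passage to the limit (and end of the proof of Theorem \ref{thm:main})}
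Choose $k$ with $1-1/k\geq\alpha$. Start from a lens given by Proposition \ref{prop:first}, and apply Proposition \ref{prop:step} repeatedly. Let $S_l$ and $k_l$ be the successive sizes and orders. We may assume that $S_{l+1}\geq2S_l$.

We first check that the orders can tend to infinity. Suppose that we keep the order equal to $k$, and let $j$ be the value of $J$ at order $k+1$. Let $\nu_l$ be the value of $\log\cN_j$ for the $l$-th lens, which is finite. For large $l$, \eqref{eq:step3} gives $\nu_{l+1}\leq C(\nu_l+S_l)$. As $S_{l+1}=e^{c_kS_l}$, it follows that $\nu_l/S_l\to0$. Once $\nu_l\leq S_l$ and $S_l$ is large enough, we make one step with $k'=k+1$. Then $\nu_{l+1}\leq2CS_l\leq\sqrt{S_{l+1}}$ and $S_{l+1}\geq S_0(k+1)$. The result is a lens of order $k+1$. Repeating this procedure, we get $k_l\to\infty$.

Let $f_l$ be the member of the $l$-th lens selected in Proposition \ref{prop:step}. The intervals $I_l$ are nested and shrink to a point $T>0$. By \eqref{eq:step2}, $f_l$ converges to a function $f$ in every $C^{\alpha'}$ with $\alpha'<1$, uniformly on $[0,T]$. By \eqref{eq:step1}, it converges in every $C^j$, uniformly on compact subsets of $[0,T)$. Thus $f$ is admissible, is a smooth solution on $[0,T)$, and satisfies (1) and (2).

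If the first lens is chosen suitably, then $T<\varepsilon_0$ and $\|f(0)-\bar f_0\|_{C^\alpha}<\varepsilon_0$, and the curves $\gamma$ of all the lenses lie in $|x|\leq\varepsilon_0/2$.

It remains to prove \eqref{eq:blow}. Consider the $l$-th lens at the time $t$ corresponding to $s=-S/2$, so that $T-t\geq S\tau/2$. There $P=y_1$ for $|y_1|\leq1$, and \eqref{eq:foc} gives
$$
\big|F[f_l](t,\gamma+Be_1,\dot\gamma)-F[f_l](t,\gamma,\dot\gamma)\big|\geq\frac{b_1}{2\tau^2}.
$$
By \eqref{eq:step2}, $|F[f]-F[f_l]|\leq Ce^{-S/2}$, which is negligible since $b_1\geq\La^{-1}$. Moreover, $|Be_1|\leq Cb_1$, and $\Fr$ is uniformly Lipschitz. Hence
$$
(T-t)^2\sup_{|x|\leq\varepsilon_0}|\na_xu(t,x)|\geq cS_l^2,
$$
with $c$ independent of $l$. Letting $l\to\infty$ proves the theorem. \qed

\section{Higher dimensions and the whole space}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:high}]
Write $x=(x^\circ,x^\perp)$ and $v=(v^\circ,v^\perp)$, where $x^\circ$ and $v^\circ$ are two-dimensional. Let $f^\circ$ be a solution given by Theorem \ref{thm:main}, for the kernel obtained by integrating $K_0$ or $\phi$ over $x^\perp$. Its force $F^\circ$ satisfies $\na_{v^\circ}F^\circ=-b(t,x^\circ)\mathrm{Id}$ with $b$ bounded.

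Let $\zeta\geq0$ be smooth, even and compactly supported, with integral one. Let $f$ be carried by the force $(F^\circ,-bv^\perp)$, with datum $f^\circ(0)\zeta(v^\perp)$. Then $f$ is independent of $x^\perp$ and even in $v^\perp$. Its integral over $v^\perp$ is carried by $F^\circ$, and so equals $f^\circ$. It follows that $\rho=\rho^\circ$, $u=(u^\circ,0)$ and $F[f]=(F^\circ,-bv^\perp)$. Thus $f$ solves \eqref{eq:main} and has the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whole}]
Choose a periodic potential equal to $\Phi$ on $|x|\leq\frac14$. Let $f$ be given by Theorem \ref{thm:main} with $\varepsilon_0$ small, and take the datum $\chi(4x)f(0)$ on $\R^4$. Suppose that it has a non-negative, compactly supported Lipschitz solution $f'$ on $[0,T]$.

Where $f'>0$, the force is locally Lipschitz and $f'$ is multiplied by $e^{2\beta t}$ along trajectories. These trajectories can therefore be followed back to $t=0$. Since $|u'|$ is at most the largest speed on the support, all speeds are bounded by a constant $C$ independent of small $\varepsilon_0$.

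In the cone $|x|\leq\frac18-Ct$, backward trajectories remain in the cone, and \eqref{eq:du} is local in $x$. The difference estimate of Lemma \ref{lem:tame} therefore applies there as long as $\rho'$ is bounded below. By continuity, $f'=f$ in the cone for all $t<T$. For small $\varepsilon_0$ the cone contains the ball $|x|\leq\varepsilon_0$, and this contradicts \eqref{eq:blow}.
\end{proof}

\end{document}
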